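\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\hf}{\tfrac12}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bi}{\mathfrak{b}}
\newcommand{\Ge}{\Gamma_{\mathrm e}}
\newcommand{\fLx}{\mathfrak{L}^{x}}
\newcommand{\fLn}{\mathfrak{L}^{n}}
\newcommand{\fLy}{\mathfrak{L}^{y}}
\newcommand{\cAx}{\mathcal{A}_{x}}
\newcommand{\cAn}{\mathcal{A}_{n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ph}{\hat{\Psi}}
\newcommand{\Rh}{\hat{R}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\yt}{\tilde{y}}
\newcommand{\nt}{\tilde{n}}
\newcommand{\ttl}{\tilde{t}}
\newcommand{\et}{\tilde{\epsilon}}
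\newcommand{\VV}{{}_{12}V_{11}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Bispectrality of multivariable elliptic Racah-Wilson functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We lift the theorem of Geronimo and Iliev on the bispectrality of Tratnik's
polynomials in $p$ variables to the elliptic level. The polynomials are
replaced by biorthogonal nested products of ${}_{12}V_{11}$ series, which
depend on a base, a nome and $p$ new independent parameters $t_1,\dots,t_p$.
Suitably normalized, these functions diagonalize two commutative algebras of
difference operators, each with $2p$ algebraically independent generators. One
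algebra acts on the variables $x$ and on $t$, the other on the degrees $n$ and
on $t$. For fixed $t$ this gives $p$ generalized eigenvalue problems in $x$
and $p$ in $n$. The theorem of Geronimo and Iliev and its Askey-Wilson
analogue are the limits $t\to\infty$ of the rational and trigonometric cases.
We also construct a self-dual eigenfunction for arbitrary complex values of
the spectral variables.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

A Racah, Wilson or Askey-Wilson polynomial $\psi(n,x)$ satisfies two equations
\begin{equation}\label{1.1}
L_x\psi=\mu(n)\psi,\qquad L_n\psi=\kappa(x)\psi,
\end{equation}
in which $L_x$ and $L_n$ are second-order difference operators involving only
$x$ and only $n$, respectively. Such a pair is called bispectral, after
Duistermaat and Gr\"unbaum \cite{DG}. The Askey scheme ends with these
families, but the hierarchy continues if rational functions are admitted.
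Wilson \cite{Wi} found biorthogonal rational functions of type ${}_9F_8$ and
${}_{10}\phi_9$ with one more parameter. Spiridonov and Zhedanov \cite{SZ}
extended them to elliptic functions, which are essentially the elliptic
$6j$-symbols of Frenkel and Turaev \cite{FT}. For these functions \eqref{1.1}
is replaced by two generalized eigenvalue problems
\begin{equation}\label{1.2}
L_x\psi=\mu(n)L'_x\psi,\qquad L_n\psi=\kappa(x)L'_n\psi.
\end{equation}
An algebraic framework for \eqref{1.2} in one variable, covering Wilson's
functions, was recently proposed in \cite{CGL}.

One road to several variables goes through root systems, and it has been
followed up to the elliptic level, notably by Rains \cite{Ra1,Ra2} for $BC_n$
and by Rosengren \cite{Ro2} for $A_n$. A second road starts from the
polynomials of Tratnik \cite{Tr}, which are nested products of $p$ Racah
polynomials. Geronimo and Iliev \cite[Theorem~4.6]{GI} proved that they are
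joint eigenfunctions of $p$ commuting difference operators in $x$ and of $p$
commuting difference operators in $n$. Iliev \cite{I} obtained the same result
for the multivariable Askey-Wilson polynomials of Gasper and Rahman
\cite{GR2}. Nonpolynomial eigenfunctions were constructed in \cite{GI2} and,
in the hyperbolic case, by Groenevelt and Ledoux \cite{GL}. A different
bispectral family of Racah type in two variables was studied in \cite{CFG} by
means of contiguity relations. In all these works the operators are of Racah
or Askey-Wilson type. For rational functions, the closest result we know is
due to Groenevelt and Wagenaar \cite{GW}. They proved biorthogonality and
generalized eigenvalue equations for nested products of rational ${}_4\phi_3$
functions, a degenerate case of Wilson's ${}_{10}\phi_9$. To our knowledge, no
bispectral family of Tratnik type with $p\geq2$ has been available at the
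${}_9F_8$, the ${}_{10}\phi_9$ or the elliptic level.

Here we construct such families at all three levels and for every $p$. Each of
the $p$ factors carries its own new parameter $t_k$, so that there are $2p+3$
parameters besides the base and the nome, against $p+3$ in \cite{GI,I}. The
argument of \cite{GI} uses self-adjointness and the filtration of polynomials
by total degree, and neither is at our disposal. We use two other devices. The
operators are assembled from half-step operators whose action on a nested
product can be computed one factor at a time, and they are allowed to shift
the parameters $t_k$. The second device turns generalized eigenvalue problems
into ordinary ones and restores commutative algebras.

The operators are introduced in Section~\ref{se2}. For $p=1$ the half-step
operators are, up to conjugation, those used by Rains \cite{Ra1} and Rosengren
\cite{Ro1}. For $p>1$ they are chained in the manner of Baxter's row-to-row
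transfer matrices \cite{Bax}. In Section~\ref{se3} we define the multivariable
functions, prove their biorthogonality with respect to an elliptic version of
Tratnik's weight, and construct the commutative algebra $\cAx$.

Section~\ref{se4} contains the main result, Theorem~\ref{th4.2}, and its
consequence of the form \eqref{1.2}, Corollary~\ref{co4.3}. The idea of
passing from $\cAx$ to the second algebra $\cAn$ by a duality on a lattice,
followed by a continuation in $x$, is taken from \cite{GI}.

In Section~\ref{se5} we recover the theorems of \cite{GI} and \cite{I} as
limits. We also solve the spectral equations for arbitrary complex spectral
variables by products of elliptic hypergeometric integrals. This gives an
elliptic counterpart of the functions in \cite{GI2,GL}; we do not carry out
degenerations to those functions or to the functions of \cite{GW}. Some
formulas for $p=2$ are written out in the Appendix.

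\section{Elliptic difference operators in $\C^p$}\label{se2}

We first define the operators, and then reduce their eigenvalue problem to a
relation for a single factor.

\subsection{Notation}\label{ss2.1}
Throughout, $[u]$ is an odd entire function and $G(u)$ is a meromorphic
function with $G(u+1)=[u]G(u)$. In the {\em rational case\/} $[u]=u$ and $G$
is Euler's gamma function. Otherwise we fix $0<|q|<1$, a value of $\log q$,
and a nome $\fp$ with $|\fp|<1$, and we put
\begin{align*}
[u]&=q^{-u/2}\prod_{i\geq0}(1-\fp^iq^{u})(1-\fp^{i+1}q^{-u}),\\
G(u)&=q^{-u(u-1)/4}\,\Ge(q^u),\qquad
\Ge(z)=\prod_{i,j\geq0}\frac{1-\fp^{i+1}q^{j+1}/z}{1-\fp^iq^jz}.
\end{align*}
This is the {\em trigonometric case\/} if $\fp=0$ and the {\em elliptic
case\/} if $\fp\neq0$. We assume that $[k]\neq0$ for all positive integers
$k$. We write
$$[u]_k=[u][u+1]\cdots[u+k-1],\qquad [u_1,\dots,u_r]_k=[u_1]_k\cdots[u_r]_k,$$
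and we omit the subscript when $k=1$. A sign $\pm$ inside a bracket or a gamma
function means the product over both choices, as in $[u\pm v]=[u+v][u-v]$. In
a list of parameters it stands for two entries.

In all three cases we have the Weierstrass identity
\begin{equation}\label{W1}
[y\pm\xi][u\pm v]=[y\pm u][\xi\pm v]-[y\pm v][\xi\pm u].
\end{equation}
With $y=\frac{A-B}2$, $\xi=\frac{A+B}2+C$, $u=\frac{A+B}2+z$ and
$v=\frac{A+B}2-z$ it becomes
\begin{equation}\label{W2}
\sum_{\si=\pm1}\frac{[A+\si z,B+\si z,C+\si z,A+B+C-\si z]}{[2\si z]}
=[A+B,A+C,B+C].
\end{equation}

The zeros of $[u]$ form a group $\Lambda$, and for $\lambda\in\Lambda$ the
ratio $[u+\lambda]/[u]$ is the exponential of an affine function of $u$. The
zeros and poles of $G$ lie in $\Z+\Lambda$. To treat the three cases together,
we call a function of $z$ {\em elliptic\/} if it is, respectively, rational in
$z$, rational in $q^z$, or meromorphic and $\Lambda$-periodic. The points of
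$z_0+\N_0$ are incongruent modulo $\Lambda$, so an elliptic function vanishing
on $z_0+\N_0$ is identically zero. We say that $f(z)$ has {\em index\/} $m$ if
$f(z)/[z]^{2m}$ is elliptic. By quasi-periodicity,
\begin{equation}\label{index}
\frac{[z+u_1]\cdots[z+u_{r+2m}]}{[z+v_1]\cdots[z+v_r]}
\quad\text{has index $m$ if }\sum_i u_i=\sum_i v_i.
\end{equation}

Our functions depend on $x=(x_1,\dots,x_p)$, on $t=(t_1,\dots,t_p)$ and on the
$p+3$ parameters $x_0,x_{p+1},\ep_0,\dots,\ep_p$. Unless stated otherwise,
these parameters and $t$ are {\em generic\/}: no nontrivial integer
combination of them lies in $\Q+\Q\Lambda$. Identities proved under this
assumption extend meromorphically. Finally, $E_z^h$ is the shift
$z\mapsto z+h$, and $E_z=E_z^1$.

\subsection{The operators $\fLx_j(\xi)$}\label{ss2.2}
For $k=1,\dots,p$ let
\begin{equation}\label{B}
B_k(x_0,x_k,x_{k+1})=
\frac{[\ep_k+x_k+x_{k+1}]\,[1+x_0-t_k+\ep_k+x_{k+1}-x_k]}
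{[2x_k]\,[1+x_0-t_k]}.
\end{equation}
For $j=1,\dots,p$ and $\si=(\si_0,\dots,\si_{j+1})\in\{1,-1\}^{j+2}$ put
\begin{equation*}
A_j^{\si}(x;t)=[\ep_0+\si_0x_0+\si_1x_1]
\prod_{k=1}^jB_k(\si_0x_0,\si_kx_k,\si_{k+1}x_{k+1}),
\end{equation*}
and define the half-step operators
\begin{equation}\label{T}
T_j^{\si_0,\si_{j+1}}=\sum_{\si_1,\dots,\si_j=\pm1}A_j^{\si}(x;t)
\prod_{k=0}^{j+1}E_{x_k}^{\si_k/2}\prod_{k=1}^jE_{t_k}^{-1/2}.
\end{equation}
For $\xi\in\C$ we set
\begin{equation}\label{L}
\fLx_j(\xi)=\sum_{\tau=\pm1}
\frac{[\xi\pm(x_0+\hf-\tau x_{j+1})]}{[2x_0+1]\,[2\tau x_{j+1}]}\;
T_j^{1,\tau}\,T_j^{-1,-\tau}.
\end{equation}
The shifts of $x_0$ and $x_{j+1}$ cancel in both products. Hence
\begin{equation}\label{L2}
\fLx_j(\xi)=\sum_{\nu\in\{-1,0,1\}^j}C^{(j)}_\nu(x;t)\,
E_{x_1}^{\nu_1}\cdots E_{x_j}^{\nu_j}\,S_j^{-1},
\qquad S_j=E_{t_1}\cdots E_{t_j},
\end{equation}
with
\begin{equation}\label{C}
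C^{(j)}_\nu=\sum_{\si,\si'}
\frac{[\xi\pm(x_0+\hf-\si_{j+1}x_{j+1})]}{[2x_0+1]\,[2\si_{j+1}x_{j+1}]}\,
A_j^{\si}(x;t)\,A_j^{\si'}(x+\tfrac{\si}{2};t-\hf).
\end{equation}
The sum runs over all pairs with $\si_0=1$ and $\si+\si'=(0,2\nu,0)$. In the
last factor all of $x_0,\dots,x_{j+1}$ and $t_1,\dots,t_j$ are shifted.

We will need the behavior of these operators on the cone
\begin{equation}\label{cone}
\cX=\{x\in\C^p: m_1,\dots,m_p\in\N_0\},\qquad m_k=x_k-x_{k+1}-\ep_k.
\end{equation}

\begin{Lemma}\label{le2.1}
The coefficients $C_\nu^{(j)}$ are regular on $\cX$. If $x\in\cX$ and
$x+(\nu,0,\dots,0)\notin\cX$, then $C^{(j)}_\nu(x;t)=0$.
\end{Lemma}

\begin{proof}
Up to sign, the denominators in \eqref{C} are products of brackets
$[2x_k+l]$ with $l\in\Z$ and $[1-t_k\pm x_0]$. By genericity they do not
vanish on $\cX$. For $k\leq j$, a half-step $x\mapsto x+\si/2$ changes $m_k$
by $(\si_k-\si_{k+1})/2$. So it can take $m_k$ out of $\N_0$ only if $m_k=0$
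and $(\si_k,\si_{k+1})=(-1,1)$. In that case $A_j^\si$ contains the factor
$[\ep_k-x_k+x_{k+1}]=[-m_k]=0$. Thus in a nonzero term of \eqref{C} both
half-steps keep $m_1,\dots,m_j$ in $\N_0$. The numbers $m_{j+1},\dots,m_p$ are
not changed by the total shift.
\end{proof}

\subsection{Nested eigenfunctions}\label{ss2.3}

\begin{Definition}\label{de2.2}
Let $\eta',\eta,\mu$ be constants. A meromorphic function
$\psi(x_0,x_k,x_{k+1};t_k)$ is a {\em $k$-th link of type\/}
$(\eta',\eta;\mu)$ if it is even in each of $x_0,x_k,x_{k+1}$ and
\begin{equation}\label{link}
\begin{split}
\sum_{\si=\pm1}[\eta'+\hf+x_0+\si x_k]\,&B_k(x_0,\si x_k,x_{k+1})\,
\psi(x_0+\hf,x_k+\tfrac\si2,x_{k+1}+\hf;t_k-\hf)\\
&=\mu\,[\eta+\hf+x_0+x_{k+1}]\,\psi(x_0,x_k,x_{k+1};t_k).
\end{split}
\end{equation}
\end{Definition}

The point of the definition is that $B_k$ involves neither $\eta'$ nor $\eta$,
and that the bracket on the right has the form required on the left for the
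next link.

\begin{Proposition}\label{pr2.3}
Let $\eta_0=\ep_0-\hf$, and for $k=1,\dots,p$ let $\psi_k$ be a $k$-th link of
type $(\eta_{k-1},\eta_k;\mu_k)$. Then for $j=1,\dots,p$ and $\xi\in\C$
\begin{equation*}
\fLx_j(\xi)\,\psi_1\cdots\psi_p
=(\mu_1\cdots\mu_j)^2\,[\eta_j\pm\xi]\,\psi_1\cdots\psi_p.
\end{equation*}
\end{Proposition}

\begin{proof}
Replace $x_0,x_{k+1}$ by $\si_0x_0,\si_{k+1}x_{k+1}$ in \eqref{link}. Since
$\psi_k$ is even, we get
\begin{align*}
\sum_{\si_k=\pm1}[\eta_{k-1}+\hf+\si_0x_0+\si_kx_k]\,
&B_k(\si_0x_0,\si_kx_k,\si_{k+1}x_{k+1})\,\psi_k^{\si}\\
&=\mu_k[\eta_k+\hf+\si_0x_0+\si_{k+1}x_{k+1}]\,\psi_k,
\end{align*}
where $\psi_k^\si$ is the result of applying the shifts in \eqref{T} to
$\psi_k$. Put $P=\psi_1\cdots\psi_j$ and $\mu=\mu_1\cdots\mu_j$. In
$T_j^{\si_0,\si_{j+1}}P$ we use this identity to sum over $\si_1$, then over
$\si_2$, and so on. The result is
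\begin{equation*}
T_j^{\si_0,\si_{j+1}}P=\mu\,[\eta_j+\hf+\si_0x_0+\si_{j+1}x_{j+1}]\,P.
\end{equation*}
Every term of $T_j^{1,\tau}$ raises $x_0+\tau x_{j+1}$ by $1$, and therefore
$$T_j^{1,\tau}T_j^{-1,-\tau}P=\mu^2\,[\eta_j\pm(x_0+\hf+\tau x_{j+1})]\,P.$$
Now \eqref{W1} with $y=\eta_j$, $u=x_0+\hf+x_{j+1}$ and $v=x_0+\hf-x_{j+1}$
gives $\fLx_j(\xi)P=\mu^2[\eta_j\pm\xi]P$. By \eqref{L2}, the operator
$\fLx_j(\xi)$ shifts none of the arguments of $\psi_{j+1},\dots,\psi_p$, so it
commutes with multiplication by these functions.
\end{proof}

\section{Multivariable elliptic Racah-Wilson functions}\label{se3}

In this section we build links from terminating elliptic hypergeometric
series and study their products.

\subsection{The functions of one variable}\label{ss3.1}
We use the additive notation
$$\VV(A;b_1,\dots,b_7)=\sum_{l\geq0}\frac{[A+2l]}{[A]}\frac{[A]_l}{[1]_l}
\prod_{i=1}^7\frac{[b_i]_l}{[A+1-b_i]_l}$$
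for terminating series. For $n\in\N_0$ and $s=a+b+c+d$ define
\begin{equation}\label{Wn}
\begin{split}
W_n(z;a,b,c,d;e)&=\frac{[c+a,c+b,c+d,s-c-e]_n}{[c+e]_n}\\
&\times\VV(c+e-1;c+z,c-z,e-d,e-a,e-b,n+s-1,-n).
\end{split}
\end{equation}
The denominators $[c+a,c+b,c+d]_l$ of the series are always understood to be
cancelled against the prefactor. Up to normalization these are the functions
of \cite{Wi,SZ}. We need two known facts about them.

The first is the transformation of Frenkel and Turaev \cite{FT}, see also
\cite[Chapter~11]{GR}. If $b_1+\dots+b_6-n=3A+2$, $A'=2A+1-b_1-b_2-b_3$ and
$b_i'=b_i+A'-A$, then
\begin{align*}
\VV(A;b_1,\dots,b_6,-n)&=
\frac{[A+1,A+1-b_4-b_5,A'+1-b_4,A'+1-b_5]_n}
{[A'+1,A'+1-b_4-b_5,A+1-b_4,A+1-b_5]_n}\\
&\quad\times\VV(A';b'_1,b'_2,b'_3,b_4,b_5,b_6,-n).
\end{align*}
With the parameters ordered as in \eqref{Wn} we have $A'=d+e-1$, and the
formula says exactly that
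\begin{equation}\label{sym}
W_n(z;a,b,c,d;e)=W_n(z;a,b,d,c;e).
\end{equation}

The second is the biorthogonality relation of Spiridonov and Zhedanov
\cite{SZ}, see also \cite{Ro1}, and \cite{Wi} for the degenerate cases. Let
$a+c=-M$ with $M\in\N_0$, let $e+f=s+1$, and put
\begin{align*}
\varpi(m)&=\frac{[2c+2m]}{[2c]}\,
\frac{[2c,c+a,c+b,c+d,1+c-e,1+c-f]_m}{[1,1+c-a,1+c-b,1+c-d,c+e,c+f]_m},\\
Z&=\frac{[2c+1,e-d,f-d,s]_M}{[1+c-d,c+e,c+f,a+b]_M}.
\end{align*}
In the normalization \eqref{Wn} the relation reads, for $0\leq n,n'\leq M$,
\begin{equation}\label{SZ}
\begin{split}
&\sum_{m=0}^M\varpi(m)\,W_n(c+m;a,b,c,d;e)\,W_{n'}(c+m;a,b,c,d;f)\\
&\qquad=\delta_{n,n'}\,Z\,
\frac{[1,n+s-1,a+b,a+c,a+d,b+c,b+d,c+d]_n}{[s]_{2n}}.
\end{split}
\end{equation}
It remains true if $n$ or $n'$ exceeds $M$, because then both sides vanish.
Indeed, for $m\leq M<n$ the $l$-th term of $W_n(c+m)$ contains
$[-m]_l[l-M]_{n-l}=0$.

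\subsection{The functions of several variables}\label{ss3.2}
For $n\in\N_0^p$ put $N_k=n_1+\dots+n_k$, $N_0=0$, $|n|=N_p$, and
\begin{equation}\label{y}
\al_{k+1}=\ep_0+\dots+\ep_{k},\qquad y_k=\al_{k+1}+N_k-\hf
\qquad(k=0,\dots,p).
\end{equation}
Thus $y_0=\ep_0-\hf$ and $n_k=y_k-y_{k-1}-\ep_k$. To the $k$-th factor we
attach the parameters
\begin{equation}\label{abcd}
\begin{gathered}
a=y_{k-1}+\hf+x_0,\qquad b=y_{k-1}+\hf-x_0,\qquad e=y_{k-1}+\hf+t_k,\\
c=\ep_k+x_{k+1},\qquad d=\ep_k-x_{k+1},
\end{gathered}
\end{equation}
and we define
\begin{equation}\label{Psi}
\psi_k=\frac{G(e-c)\,G(e-d)}{G(e\pm x_k)}\,W_{n_k}(x_k;a,b,c,d;e),\qquad
\Psi_p(n;x;t)=\psi_1\cdots\psi_p.
\end{equation}
The gamma functions can be collected in a factor independent of $n$. Namely,
$\Psi_p=g\,R_p$, where
\begin{align}
g(x;t)&=\prod_{k=1}^p
\frac{G(\al_k+t_k-\ep_k\pm x_{k+1})}{G(\al_k+t_k\pm x_k)},\label{g}\\
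R_p(n;x;t)&=\prod_{k=1}^p
\frac{[\al_k+t_k-\ep_k\pm x_{k+1}]_{N_{k-1}}}{[\al_k+t_k\pm x_k]_{N_{k-1}}}\,
W_{n_k}(x_k;a,b,c,d;e).\label{R}
\end{align}
We call $R_p$ the {\em multivariable elliptic Racah-Wilson functions}.

\begin{Lemma}\label{le3.1}
The function $R_p(n;x;t)$ is elliptic in each of $x_1,\dots,x_p$. It becomes
entire in $x$ after multiplication by finitely many brackets, each of which
involves exactly one of $x_1,\dots,x_p$ and exactly one of $t_1,\dots,t_p$.
\end{Lemma}

\begin{proof}
Consider the $k$-th factor of \eqref{R} and write $n$ for $n_k$. By
\eqref{index} it has index $-N_{k-1}$ in $x_k$. The variable $x_{k+1}$ enters
the $l$-th term of the series through
$$\frac{[c+e-1+2l]}{[c+e-1]}\,
\frac{[c+e-1,c+x_k,c-x_k,e-d]_l}{[c+a,c+b,c+e+1-n-s,c+e+n]_l},$$
which has index $0$ by \eqref{index}. It enters the prefactor of \eqref{Wn}
through
$$(-1)^n\,\frac{[c+a,c+b,c+e+1-n-s]_n}{[c+e]_n},$$
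which has index $n$. So the $k$-th factor has index $N_{k-1}+n_k=N_k$ in
$x_{k+1}$, and the indices cancel in the product. The denominators depending
on $x$ that are not cancelled in the $k$-th factor all contain $t_k$ and just
one of $x_k,x_{k+1}$. This proves the second assertion.
\end{proof}

The next lemma is a form of the one-variable difference equation in
\cite{Ra1}. We prove it because the precise normalization matters.

\begin{Lemma}\label{le3.2}
The function $\psi_k$ in \eqref{Psi} is a $k$-th link of type
$(y_{k-1},y_k;1)$.
\end{Lemma}

\begin{proof}
Evenness in $x_k$ is clear. Changing the sign of $x_0$ interchanges $a$ and
$b$, and changing the sign of $x_{k+1}$ interchanges $c$ and $d$. So evenness
in these variables follows from \eqref{Wn} and \eqref{sym}. Write $z=x_k$,
$n=n_k$, $u=1-e$ and
$$\psi_k=\sum_{l=0}^n\ga_l\,\chi_l,\qquad
\chi_l=\frac{[c\pm z]_l}{G(e+l\pm z)},$$
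where $\ga_l$ does not depend on $z$. The shift in \eqref{link} is
$$(a,b,c,d,e,z)\mapsto(a+\hf,\,b-\hf,\,c+\hf,\,d-\hf,\,e-\hf,\,z+\tfrac\si2).$$
It fixes $s$, $c+b$, $c+d$, $c+e$, $e-b$ and $e-d$. Hence it affects $\ga_l$
only through the factor $G(e-c)[e-a]_l[c+a]_n/[c+a]_l$, and it multiplies
$\ga_l$ and $\chi_l$ by
$$-\frac{[a+u]\,[a+c+n]}{[c+u]\,[a+u-l]\,[a+c+l]}
\qquad\text{and}\qquad
-\frac{[c+l+\si z]\,[u-l+\si z]}{[c+\si z]},$$
respectively. The coefficient on the left-hand side of \eqref{link} is
$$\frac{[a+\si z,\,c+\si z,\,a+c+u-\si z]}{[2\si z]\,[a+u]}.$$
Therefore the $l$-th term contributes $\ga_l\chi_l$ times
$$\frac{[a+c+n]}{[a+c+l,\,a+u-l,\,c+u]}\sum_{\si=\pm1}
\frac{[a+\si z,\,c+l+\si z,\,u-l+\si z,\,a+c+u-\si z]}{[2\si z]}.$$
By \eqref{W2} this equals $[a+c+n]=[y_k+\hf+x_0+x_{k+1}]$ for every $l$.
\end{proof}

\subsection{Biorthogonality}\label{ss3.3}
In this subsection only, $x_0,\ep,t$ are generic and $x_{p+1}$ is determined
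by
\begin{equation*}
x_0+\al_{p+1}+x_{p+1}=-N,\qquad N\in\N_0.
\end{equation*}
Let $\cX_N$ be the subset of \eqref{cone} on which $m_1+\dots+m_p\leq N$. When
$l=-a-z$ is an integer we put
$$\Omega(z;a,b)=\frac{(-1)^l\,G(z+b)}{[1]_l\,G(1+z-a)\,G(1+z-b)}
\quad\text{if }l\geq0,$$
and $\Omega(z;a,b)=0$ if $l<0$. Define on $\cX$ the weight
\begin{equation}\label{rho}
\rho(x)=\Omega(x_1;\ep_0+x_0,\ep_0-x_0)\prod_{k=1}^p\rho_k,\qquad
\rho_k=\frac{[2x_k]\,G(x_k+\ep_k\pm x_{k+1})}
{[1]_{m_k}\,G(1+x_k+x_{k+1}-\ep_k)}.
\end{equation}
It is supported on $\cX_N$ and does not depend on $t$.

\begin{Theorem}\label{th3.3}
Let $t_k^*=2\ep_k+1-t_k$. For $|n|,|n'|\leq N$ we have
\begin{equation*}
\sum_{x\in\cX_N}\rho(x)\Psi_p(n;x;t)\Psi_p(n';x;t^*)
=\delta_{n,n'}\,\Omega(x_{p+1};y_p+\hf\pm x_0)\prod_{k=1}^pH_k,
\end{equation*}
where, in the notation \eqref{abcd},
\begin{align*}
H_k&=\frac{[1,n_k+s-1,a+b,2\ep_k]_{n_k}}{[s]_{2n_k}}\,
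\frac{G(2\ep_k)\,G(1-s)}{G(1-a-b)}\\
&\quad\times\frac{G(t_k-x_0-2\ep_k)\,G(t^*_k-x_0-2\ep_k)}
{G(t_k-x_0)\,G(t_k^*-x_0)}.
\end{align*}
The right-hand side is nonzero for $n=n'$.
\end{Theorem}

\begin{proof}
Note that $a+b$ and $s$, and hence $H_k$, do not depend on $x$. Let $\psi_k^*$
be the $k$-th factor of $\Psi_p(n';x;t^*)$. Suppose that $n_i=n'_i$ for $i<k$,
so that $\psi_k$ and $\psi_k^*$ have the same $a,b,c,d$. Their last parameters
$e$ and $f$ satisfy $e+f=s+1$. We claim that for fixed $m_{k+1},\dots,m_p$
\begin{equation}\label{step}
\sum_{m_k\geq0}\Omega(x_k;a,b)\,\rho_k\,\psi_k\psi_k^*
=\delta_{n_k,n'_k}\,H_k\,\Omega(x_{k+1};a+\ep_k+n_k,b+\ep_k+n_k).
\end{equation}
The number $M=-a-c=N-N_{k-1}-m_{k+1}-\dots-m_p$ is an integer, and both sides
vanish if $M<0$. Let $M\geq0$. Since $x_k=c+m_k$, the sum is the left-hand
side of \eqref{SZ} multiplied by
$$Y=\frac{(-1)^M\,G(2c+1)\,G(c+b)\,G(c+d)\,G(e-d)\,G(f-d)}
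{[1]_M\,G(1+c-a)\,G(1+c-b)\,G(1+c-d)\,G(c+e)\,G(c+f)}.$$
Using $[s]_M/[a+b]_M=[1-b-d]_M/[1+c-b]_M$ and $G(u)[u]_M=G(u-a-c)$, we find
\begin{align*}
YZ&=\Omega(x_{k+1};a+\ep_k,b+\ep_k)\,\frac{G(c+d)\,G(1-s)}{G(1-a-b)}\\
&\quad\times\frac{G(e-a-c-d)\,G(f-a-c-d)}{G(e-a)\,G(f-a)}.
\end{align*}
Moreover, raising the last two arguments of
$\Omega(x_{k+1};a+\ep_k,b+\ep_k)$ by $n_k$ multiplies it by
$[a+c,a+d,b+c,b+d]_{n_k}$. So \eqref{step} follows from \eqref{SZ}.

The numbers $a+\ep_k+n_k$ and $b+\ep_k+n_k$ are the parameters $a,b$ of the
next factor. Applying \eqref{step} for $k=1,\dots,p$ in turn gives the
formula. No factor of the norm vanishes, by genericity and because
$|n|\leq N$.
\end{proof}

\subsection{The commutative algebra $\cAx$}\label{ss3.4}
To deduce commutativity from the eigenvalue equations we need a substitute for
\cite[Lemma~3.8]{GI}.

\begin{Lemma}\label{le3.4}
Let $L$ be a finite linear combination of integer shifts of $x_1,\dots,x_p$
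with meromorphic coefficients, and fix a generic $t$. If
$L\Psi_p(n;x;t)=0$ for all $n\in\N_0^p$, then $L=0$.
\end{Lemma}

\begin{proof}
We first show that, with the parameters \eqref{abcd} and for every $r\in\N_0$,
\begin{equation}\label{det}
\det\bigl(W_i(z+l;a,b,c,d;e)\bigr)_{i,l=0}^r\not\equiv0.
\end{equation}
Let $\phi_i(z)=[c\pm z]_i/[e\pm z]_i$. By \eqref{Wn}, $W_i$ is a linear
combination of $\phi_0,\dots,\phi_i$ with coefficients independent of $z$, and
the coefficient of $\phi_i$ is nonzero. So we may replace $W_i$ by $\phi_i$.
At $z=c$ the matrix $(\phi_i(z+l))$ is triangular with nonzero diagonal,
because $\phi_i(c+l)$ contains $[-l]_i$. This proves \eqref{det}.

Now we prove by induction on $k$ that an operator $L$ which shifts only
$x_1,\dots,x_k$ and annihilates all products $\psi_1\cdots\psi_k$ is zero.
This is trivial for $k=0$. For $k\geq1$, after multiplying on the left by a
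power of $E_{x_k}$, we can write $L=\sum_{l=0}^rL_lE_{x_k}^l$, where $L_l$
shifts only $x_1,\dots,x_{k-1}$. Then
$$\sum_{l=0}^r\Bigl(L_lE_{x_k}^l(\psi_1\cdots\psi_{k-1})\Bigr)
\Bigl(E_{x_k}^l\psi_k\Bigr)=0.$$
Neither the first factors nor the gamma functions in $\psi_k$ depend on $n_k$.
Taking $n_k=0,\dots,r$ and using \eqref{det}, we see that the first factors
vanish. The induction hypothesis, applied to $E_{x_k}^{-l}L_lE_{x_k}^l$, gives
$L_l=0$.
\end{proof}

Let $\cAx$ be the $\C$-algebra generated by the operators $\fLx_j(\xi)$ for
$j=1,\dots,p$ and $\xi\in\C$. From now on $\xi_1,\xi_2$ are two fixed numbers
with $[\xi_1\pm\xi_2]\neq0$.

\begin{Theorem}\label{th3.5}
For $n\in\N_0^p$, $j=1,\dots,p$ and $\xi\in\C$ we have
\begin{equation}\label{eigx}
\fLx_j(\xi)\,\Psi_p(n;x;t)=[y_j\pm\xi]\,\Psi_p(n;x;t).
\end{equation}
The algebra $\cAx$ is commutative. It is generated by the $2p$ operators
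$\fLx_j(\xi_1)$, $\fLx_j(\xi_2)$, and these are algebraically independent.
\end{Theorem}

\begin{proof}
Proposition~\ref{pr2.3} and Lemma~\ref{le3.2} give \eqref{eigx}. The
eigenvalues depend on neither $x$ nor $t$. Hence the operator
$$S_iS_j\bigl(\fLx_i(\xi)\fLx_j(\xi')-\fLx_j(\xi')\fLx_i(\xi)\bigr)$$
annihilates every $\Psi_p(n;x;t)$. By \eqref{L2} it does not shift $t$, so it
is zero by Lemma~\ref{le3.4}. This proves commutativity.

By \eqref{W1}, $[\xi\pm v]$ is a linear combination of $[\xi_1\pm v]$ and
$[\xi_2\pm v]$ with coefficients independent of $v$. So \eqref{L} shows that
$\fLx_j(\xi)$ lies in the span of $\fLx_j(\xi_1)$ and $\fLx_j(\xi_2)$.

Suppose that a polynomial $P$ vanishes on the $2p$ generators. A monomial of
degree $d_j$ in the $j$-th pair shifts $t$ by $\prod_jS_j^{-d_j}$, and this
shift determines $d_1,\dots,d_p$. We may therefore assume that $P$ is
homogeneous in each pair. By \eqref{eigx}, $P$ vanishes at
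$(\pi(y_1),\dots,\pi(y_p))$ for all $n$, where
$\pi(y)=([y\pm\xi_1],[y\pm\xi_2])$. By \eqref{W1} the determinant of
$\pi(y),\pi(y')$ is $[y\pm y'][\xi_1\pm\xi_2]$. So different values of $N_j$
give different points $\pi(y_j)$ of the projective line. The set of integer
points with $0\leq N_1\leq\dots\leq N_p$ contains boxes with arbitrarily long
sides, and thus $P=0$.
\end{proof}

\section{Bispectrality}\label{se4}

\subsection{Duality}\label{ss4.1}
By \eqref{y}, the numbers $y_0,\dots,y_p$ and $\ep_1,\dots,\ep_p$ determine
$\ep_0$ and $n$. So we can define dual variables and parameters by
\begin{equation}\label{dual}
\begin{aligned}
&\xt_0=x_0,\qquad \xt_{k+1}=y_{p-k},\qquad \yt_k=x_{p+1-k}&&(k=0,\dots,p),\\
&\et_k=\ep_{p+1-k},\qquad \ttl_k=t_{p+1-k}&&(k=1,\dots,p).
\end{aligned}
\end{equation}
In particular
\begin{equation*}
\et_0=x_{p+1}+\hf,\qquad \xt_{p+1}=\ep_0-\hf,\qquad \nt_{p+1-k}=m_k.
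\end{equation*}
The map \eqref{dual} is an involution, and it preserves genericity. We have
$\nt\in\N_0^p$ if and only if $x\in\cX$. Likewise, $n\in\N_0^p$ if and only if
$\xt$ lies in the cone $\tilde\cX$ formed with the dual parameters.

We normalize our functions by a factor independent of $x_1,\dots,x_p$ and $t$:
\begin{equation}\label{norm}
\Ph_p(n;x;t)=\frac{(-1)^{|n|}\,\Psi_p(n;x;t)}
{G(y_p+x_{p+1}+\hf\pm x_0)\prod_{k=1}^p[2\ep_k]_{n_k}}.
\end{equation}

\begin{Theorem}\label{th4.1}
If $n,\nt\in\N_0^p$, then $\Ph_p(n;x;t)=\Ph_p(\nt;\xt;\ttl)$, where the
right-hand side is formed with the dual parameters.
\end{Theorem}

\begin{proof}
Fix $k$ and abbreviate
\begin{gather*}
(z,z',y,y')=(x_k,x_{k+1},y_k,y_{k-1}),\\
h=t_k+\hf,\qquad w=\ep_k+z'+y'+\hf.
\end{gather*}
For the parameters \eqref{abcd} we have $c+d=2\ep_k$ and
\begin{align*}
[c+a,c+b]_{n_k}&=\frac{G(y+z'+\hf\pm x_0)}{G(w\pm x_0)},\\
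\frac{[s-c-e]_{n_k}}{[c+e]_{n_k}}
&=(-1)^{n_k}\frac{G(h-\ep_k+z'-y')\,G(h+\ep_k+z'+y')}{G(h+z'\pm y)},\\
\frac{G(e-c)\,G(e-d)}{G(e\pm z)}&=\frac{G(h-\ep_k+y'\pm z')}{G(h+y'\pm z)}.
\end{align*}
In the second line we used $[s-c-e]_{n}=(-1)^{n}[c+e+1-n-s]_{n}$. Also
$-n_k=\ep_k+y'-y$ and $n_k+s-1=\ep_k+y'+y$. It follows that
\begin{equation}\label{selfdual}
\Ph_p(n;x;t)=\prod_{k=1}^{p-1}G(y_k+x_{k+1}+\hf\pm x_0)\prod_{k=1}^pF_k,
\end{equation}
where
\begin{align*}
F_k&=\frac{G(h+z'+y'\pm\ep_k)\,G(h-\ep_k\pm(z'-y'))}
{G(h+y'\pm z)\,G(h+z'\pm y)\,G(w\pm x_0)}\\
&\quad\times\VV(w+t_k-1;\,\ep_k+z'\pm z,\,\ep_k+y'\pm y,\,t_k\pm x_0,\,
w+t_k-2\ep_k).
\end{align*}
Every gamma function here involves $x_0$ or $t_k$, so it is finite and nonzero
on $\cX$. The expression $F_k$ is symmetric under
$(z,z')\leftrightarrow(y,y')$, and so \eqref{dual} interchanges $F_k$ and
$F_{p+1-k}$. It also interchanges the factors with indices $k$ and $p-k$ in
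the first product of \eqref{selfdual}.
\end{proof}

\subsection{The dual algebra $\cAn$}\label{ss4.2}
Given a difference operator in $(x,t)$, write it in the dual variables and
parameters, and then express these through \eqref{dual}. The result is a
difference operator in $(n,t)$ whose coefficients do not involve
$x_1,\dots,x_p$. We denote this map by $\bi$. Explicitly, $\bi(x_0)=x_0$,
$\bi(x_{p+1})=\ep_0-\hf$, $\bi(\ep_0)=x_{p+1}+\hf$, and for $k=1,\dots,p$
\begin{equation}\label{b}
\begin{gathered}
\bi(x_k)=y_{p+1-k},\qquad\bi(\ep_k)=\ep_{p+1-k},\qquad\bi(t_k)=t_{p+1-k},\\
\bi(E_{x_k})=E_{n_{p+1-k}}E_{n_{p+2-k}}^{-1},\qquad
\bi(E_{t_k})=E_{t_{p+1-k}},
\end{gathered}
\end{equation}
where $E_{n_{p+1}}=1$. Since $\bi$ comes from an invertible affine change of
variables, it is an isomorphism between the two algebras of difference
operators. We put
\begin{equation}\label{Ln}
\fLn_j(\xi)=\bi(\fLx_j(\xi)),
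\end{equation}
and we let $\cAn$ be the algebra generated by these operators. By
Lemma~\ref{le2.1} for the cone $\tilde\cX$, the coefficients of $\fLn_j(\xi)$
are regular on $\N_0^p$, and a shift leading out of $\N_0^p$ has coefficient
zero. So $\cAn$ acts on functions of $t$ and $n\in\N_0^p$.

We can now state our main theorem.

\begin{Theorem}\label{th4.2}
In the elliptic, trigonometric and rational cases, each of $\cAx$ and $\cAn$
is a commutative algebra with $2p$ algebraically independent generators. Both
are diagonalized by the functions $\Ph_p$ of \eqref{Psi} and \eqref{norm}. For
all $n\in\N_0^p$, $j=1,\dots,p$ and $\xi\in\C$,
\begin{subequations}\label{main}
\begin{align}
\fLx_j(\xi)\,\Ph_p(n;x;t)&=[y_j\pm\xi]\,\Ph_p(n;x;t),\label{maina}\\
\fLn_j(\xi)\,\Ph_p(n;x;t)&=[x_{p+1-j}\pm\xi]\,\Ph_p(n;x;t),\label{mainb}
\end{align}
\end{subequations}
as meromorphic functions of $(x,t)$. Here
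$y_j=n_1+\dots+n_j+\ep_0+\dots+\ep_j-\hf$.
\end{Theorem}

\begin{proof}
Everything except \eqref{mainb} follows from Theorem~\ref{th3.5} and the fact
that $\bi$ is an isomorphism. Fix $n$, $j$, $\xi$ and a generic $t$, and put
$i=p+1-j$.

Suppose first that $x\in\cX$, so that $\nt\in\N_0^p$. Take \eqref{maina} with
the dual parameters and the degree $\nt$, and evaluate it at the point
$(\xt,\ttl)$. All coefficients are finite there by Lemma~\ref{le2.1}. So are
all values of $\Ph_p$ that occur, because by \eqref{g} and Lemma~\ref{le3.1}
the positions of their poles involve the generic $t$. By Lemma~\ref{le2.1},
only points of $\tilde\cX$ contribute, and at each of them
Theorem~\ref{th4.1} applies. Since $\yt_j=x_i$, we obtain \eqref{mainb} for
$x\in\cX$.

To remove this restriction, let $t'$ be obtained from $t$ by subtracting $1$
from $t_i,\dots,t_p$. Let $D(x)$ be the difference of the two sides of
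\eqref{mainb}, divided by $g(x;t')$. Then $D$ is a finite linear combination,
with coefficients independent of $x$, of functions $R_p(n';x;t')$ with
$n'\in\N_0^p$ and of $\kappa_j(x)R_p(n;x;t)$, where
\begin{equation}\label{kappa}
\kappa_j(x)=[x_i\pm\xi]\,\frac{g(x;t)}{g(x;t')}
=[x_i\pm\xi]\prod_{k=i}^p
\frac{[\al_k+t_k-\ep_k-1\pm x_{k+1}]}{[\al_k+t_k-1\pm x_k]}.
\end{equation}
By \eqref{index}, $\kappa_j$ is elliptic in each of $x_1,\dots,x_p$. Together
with Lemma~\ref{le3.1} this shows that $D$ is elliptic in each variable. It
also shows that $P_1(x_1)\cdots P_p(x_p)D(x)$ is entire for some products of
brackets $P_k$ that do not vanish on $\cX$.

We claim that for $k=0,\dots,p$ we have $D(x)=0$ whenever
$m_{k+1},\dots,m_p\in\N_0$ and $P_1(x_1)\cdots P_k(x_k)\neq0$. The case $k=0$
was proved above. Assume the claim for $k-1$, and fix all variables except
$x_k$ subject to these conditions. Then $D$ is an elliptic function of $x_k$
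vanishing on $x_{k+1}+\ep_k+\N_0$, so it vanishes identically. This proves the
claim for $k$. The case $k=p$ is \eqref{mainb}.
\end{proof}

Both algebras act on $t$, but these shifts can be eliminated. By \eqref{L2},
the operators
$$\cM_j^x(\xi)=S_j\,\fLx_j(\xi),\qquad \cM_j^n(\xi)=\bi(S_j)\,\fLn_j(\xi)$$
shift only $x$ and only $n$, respectively, and each has at most $3^j$ terms.
The first does not depend on $n$, and the second does not depend on $x$. They
give the multivariable form of \eqref{1.2}.

\begin{Corollary}\label{co4.3}
For fixed $t$ and $j=1,\dots,p$ the functions $\Ph_p(n;x;t)$ satisfy
\begin{align*}
[y_j\pm\xi_2]\,\cM^x_j(\xi_1)\Ph_p&=[y_j\pm\xi_1]\,\cM^x_j(\xi_2)\Ph_p,\\
[x_{p+1-j}\pm\xi_2]\,\cM^n_j(\xi_1)\Ph_p
&=[x_{p+1-j}\pm\xi_1]\,\cM^n_j(\xi_2)\Ph_p.
\end{align*}
\end{Corollary}

\begin{proof}
By \eqref{maina}, both sides of the first equation are equal to
$[y_j\pm\xi_1][y_j\pm\xi_2]S_j\Ph_p$. The second follows from \eqref{mainb} in
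the same way.
\end{proof}

\section{Other bispectral families}\label{se5}

In the rational and trigonometric cases, Theorems~\ref{th3.3} and \ref{th4.2}
give bispectral multivariable versions of Wilson's ${}_9F_8$ and
${}_{10}\phi_9$ biorthogonal functions. We now descend from these to
polynomials, and then turn to nonterminating eigenfunctions. For the limits it
is convenient to use
\begin{equation}\label{Rhat}
\Rh_p(n;x;t)=\frac{\Ph_p(n;x;t)}{\Ph_p(0;x;t)}
=\frac{(-1)^{|n|}R_p(n;x;t)}
{[\al_{p+1}+x_{p+1}\pm x_0]_{|n|}\prod_{k=1}^p[2\ep_k]_{n_k}}.
\end{equation}
With $\kappa_j$ as in \eqref{kappa}, equations \eqref{main} become
\begin{equation}\label{mainR}
\bigl(g^{-1}\fLx_j(\xi)\,g\bigr)\Rh_p=[y_j\pm\xi]\,\Rh_p,\qquad
\fLn_j(\xi)\Rh_p=\kappa_j(x)\,\Rh_p.
\end{equation}
In $\kappa_j$ and in every term of $\Rh_p$ and of the coefficients of these
operators, $t_k$ occurs only through ratios $[t_k+u]/[t_k+v]$. As
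$\operatorname{Re}t_k\to+\infty$ with $\operatorname{Im}t_k$ fixed, such a
ratio tends to $1$ in the rational case and to $q^{(v-u)/2}$ in the
trigonometric case. So in both cases we can pass to the limit in
\eqref{mainR} term by term, and the shifts of $t$ disappear.

\subsection{Racah and Wilson polynomials}\label{ss5.1}
Let $[u]=u$. As $e\to\infty$, the function $(-1)^nW_n$ tends to the Wilson
polynomial
$$(c+a)_n(c+b)_n(c+d)_n\;
{}_4F_3\left[\begin{matrix}-n,\,n+s-1,\,c+z,\,c-z\\ c+a,\,c+b,\,c+d
\end{matrix}\,;1\right],$$
which is symmetric in $a,b,c,d$. Denote the variables of \cite{GI} by
$X_1,\dots,X_p$, put $X_{p+1}=N$, and substitute
\begin{equation*}
x_0=\frac{\be_0}2,\qquad x_{k+1}=-X_{k+1}-\frac{\be_{k+1}}2,\qquad
\ep_k=\frac{\be_{k+1}-\be_k}2\qquad(k=0,\dots,p).
\end{equation*}
Then the $k$-th Wilson polynomial is the factor \cite[(3.11)]{GI}, and the
denominator in \eqref{Rhat} is that of \cite[(4.7)]{GI}. So the limit of
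\eqref{Rhat} is the normalized Tratnik polynomial $\Rh_p(n;X;\be;N)$. By the
reflection formula for the gamma function, \eqref{rho} is a constant multiple
of Tratnik's weight \cite[(3.8)]{GI}.

Let $L_j$, $\mu_j^{\circ}(n)$ and $\kappa_j^{\circ}(X)$ be the operators and
eigenvalues of \cite[(3.24), (4.13)]{GI}. The eigenvalues in \eqref{mainR}
tend to
\begin{align*}
y_j^2-\xi^2&=(\al_{j+1}-\hf)^2-\xi^2-\mu^{\circ}_j(n),\\
x_{p+1-j}^2-\xi^2&=(N+\hf\be_{p+1-j})^2-\xi^2-\kappa^{\circ}_j(X).
\end{align*}
A difference operator with rational coefficients is determined by its action
on the Tratnik polynomials \cite[Lemma~3.8]{GI}. Hence the limit of
$g^{-1}\fLx_j(\xi)g$, which is also the limit of $\fLx_j(\xi)$, is
$(\al_{j+1}-\hf)^2-\xi^2-L_j$. The map \eqref{b} differs from
\cite[(4.10)]{GI} only by the reflections $x_k\mapsto-x_k$, $1\leq k\leq p$,
and these fix every $L_j$ \cite[Remark~3.10]{GI}. Therefore the limit of
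\eqref{mainR} is exactly the pair of spectral equations in
\cite[Theorem~4.6]{GI}.

\subsection{Askey-Wilson polynomials}\label{ss5.2}
Let $\fp=0$. As $q^e\to0$, the function $(-1)^nq^{n(n-1)/4}W_n$ tends to the
Askey-Wilson polynomial
$$q^{-nc}(q^{c+a},q^{c+b},q^{c+d};q)_n\;
{}_4\phi_3\left[\begin{matrix}q^{-n},\,q^{n+s-1},\,q^{c+z},\,q^{c-z}\\
q^{c+a},\,q^{c+b},\,q^{c+d}\end{matrix}\,;q,q\right],$$
and the remaining part of the $k$-th factor of \eqref{R} tends to
$q^{\ep_kN_{k-1}}$. So, up to a factor independent of $x$, the limit of $R_p$
is the polynomial of Gasper and Rahman \cite{GR2}. Here
$[y\pm\xi]=q^y+q^{-y}-q^{\xi}-q^{-\xi}$, and the product in \eqref{kappa}
tends to a constant. Thus \eqref{mainR} yields $p$ difference equations with
eigenvalues $q^{y_j}+q^{-y_j}$ and $p$ recurrence relations with eigenvalues
$q^{x_j}+q^{-x_j}$. This is the bispectrality proved in \cite{I}.

\subsection{Elliptic hypergeometric integrals}\label{ss5.3}
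Let $\fp=q^{\om}\neq0$, $Q=(1+\om)/2$ and $\ga(u)=\Ge(q^u)$. Then
\begin{equation}\label{gamma}
\ga(u+1)=q^{u/2}[u]\,\ga(u),\qquad \ga(u)\,\ga(2Q-u)=1.
\end{equation}
For $u_1+\dots+u_8=4Q$ and $|q^{u_i}|<1$ put
$$I(u_1,\dots,u_8)=\oint_{|w|=1}
\frac{\prod_{i=1}^8\Ge(q^{u_i}w)\,\Ge(q^{u_i}/w)}{\Ge(w^2)\,\Ge(w^{-2})}\,
\frac{dw}{w}.$$
We use the following results of Spiridonov \cite{Sp}, see also
\cite{Ra2,Sp2}. The function $I$ continues meromorphically to the whole
hyperplane $\sum u_i=4Q$. It is not identically zero, since it reduces to the
elliptic beta integral when $u_7+u_8=2Q$. With
$\delta=Q-\hf(u_1+\dots+u_4)$, it satisfies
\begin{equation}\label{E7}
\begin{split}
I(u_1,\dots,u_8)&=\prod_{1\leq i<j\leq4}\ga(u_i+u_j)\,\ga(u_{i+4}+u_{j+4})\\
&\quad\times I(u_1+\delta,\dots,u_4+\delta,u_5-\delta,\dots,u_8-\delta).
\end{split}
\end{equation}

We group the eight parameters in pairs, as is done for the star-star relation
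\cite{BKS}. For fixed $k$ let
\begin{alignat*}{2}
a_1&=\hf(1-t_k+x_0),&\qquad a_2&=\hf(1+t_k-x_0)-\ep_k,\\
a_3&=\hf(\om-t_k-x_0)+\ep_k,&\qquad a_4&=\hf(\om+t_k+x_0),
\end{alignat*}
so that $a_1+\dots+a_4=2Q$, and define
\begin{equation}\label{K}
\begin{split}
K_k(z,z';y,y';x_0)&=q^{-z^2-z'^2-y^2-y'^2-x_0^2-(t_k-\ep_k)^2}\,
\frac{\ga(1-\ep_k\pm y\pm y')}{\ga(2a_3)\,\ga(2a_4)}\\
&\quad\times I(a_1\pm z,\,a_2\pm z',\,a_3\pm y,\,a_4\pm y').
\end{split}
\end{equation}
The seven quantities $z,z',y,y',x_0,t_k,\ep_k$ are coordinates on the
hyperplane, so $K_k$ is a nonzero meromorphic function of them. It is even in
each of $z,z',y,y'$.

\begin{Lemma}\label{le5.1}
We have
\begin{align}
K_k(z,z';y,y';x_0)&=K_k(y,y';z,z';-x_0),\label{Ka}\\
K_k(z,z';y,y';x_0)&=\frac{\ga(Q+x_0\pm z\pm y')}{\ga(Q+x_0\pm z'\pm y)}\,
K_k(z,z';y,y';-x_0).\label{Kb}
\end{align}
If $K_k^\si$ is obtained from $K_k=K_k(z,z';y,y';x_0)$ by the shift
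$(x_0,z,z',t_k)\mapsto(x_0+\hf,z+\frac\si2,z'+\hf,t_k-\hf)$, then
\begin{equation}\label{Kc}
\sum_{\si=\pm1}B_k(x_0,\si z,z')\,K_k^\si=K_k.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\bar a_i$ be $a_i$ with $x_0$ replaced by $-x_0$. By \eqref{gamma},
$$\ga(2a_1)\,\ga(2a_2)=\frac1{\ga(2\bar a_3)\,\ga(2\bar a_4)}.$$
Apply \eqref{E7} with $a_1\pm z$, $a_2\pm z'$ as the first four parameters.
Then $\delta=Q-1+\ep_k$, and $(a_1,a_2,a_3,a_4)$ becomes
$(\bar a_3,\bar a_4,\bar a_1,\bar a_2)$. The prefactor is
$$\frac{\ga(1-\ep_k\pm z\pm z')}{\ga(1-\ep_k\pm y\pm y')}
\prod_{i=1}^4\ga(2a_i),$$
and we obtain \eqref{Ka}. Next take $a_1\pm z$, $a_4\pm y'$ as the first four
parameters. Then $a_1+a_4=Q+x_0$, $\delta=-x_0$, and each $a_i$ becomes
$\bar a_i$. This gives \eqref{Kb}.

The shift in \eqref{Kc} fixes $a_3$ and $a_4$. It raises the parameter
$a_1+\si z$ of $I$ by $1$, lowers $a_2-z'$ to $v=a_2-z'-1$, and fixes the
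other six. Denote the shifted integral by $I^\si$. Write $w=q^\zeta$. Raising
a parameter $u$ by $1$ multiplies the integrand by $q^u[u\pm\zeta]$. So the
integrands of $q^{-v}I$ and $q^{-a_1-\si z}I^\si$ are one and the same
function multiplied by $[v\pm\zeta]$ and $[a_1+\si z\pm\zeta]$, respectively.
By \eqref{W1},
$$[v\pm\zeta]=\sum_{\si=\pm1}
\frac{[v\pm(a_1-\si z)]}{[2a_1]\,[2\si z]}\,[a_1+\si z\pm\zeta],$$
and the coefficient in this sum equals $B_k(x_0,\si z,z')$. Therefore
$$I=\sum_{\si=\pm1}B_k(x_0,\si z,z')\,q^{v-a_1-\si z}\,I^\si$$
on the nonempty open set where all three integrals are taken over the unit
circle, and hence everywhere. Finally, the shift changes the exponent of $q$
in \eqref{K} by $t_k-\ep_k-x_0-z'-\si z-1=v-a_1-\si z$. This proves
\eqref{Kc}.
\end{proof}

Now let $y_0,\dots,y_p$ be arbitrary complex variables, no longer tied to
\eqref{y}. Put $U(z,y;x_0)=q^{-(z^2+x_0^2)/2}\ga(Q+y+x_0\pm z)$ and
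\begin{equation}\label{Phi}
\Phi_p(x;y;t)=\frac{\prod_{k=1}^pK_k(x_k,x_{k+1};y_k,y_{k-1};x_0)}
{U(x_1,y_0;x_0)\,U(y_p,x_{p+1};-x_0)}.
\end{equation}
We take the operators $\fLx_j(\xi)$ with $\ep_0=y_0+Q$, and we let
$\fLy_j(\xi)$ be the operators in $(y_1,\dots,y_p,t)$ obtained from them by
the substitution \eqref{dual}. Each of the two families is commutative by
Theorem~\ref{th3.5}.

\begin{Theorem}\label{th5.2}
The nonzero meromorphic function $\Phi_p$ is invariant under \eqref{dual}. For
$j=1,\dots,p$ and $\xi\in\C$ it satisfies
\begin{align*}
\fLx_j(\xi)\,\Phi_p&=q^{y_j-y_0}\,[y_j+\tfrac\om2\pm\xi]\,\Phi_p,\\
\fLy_j(\xi)\,\Phi_p&=q^{x_{p+1-j}-x_{p+1}}\,
[x_{p+1-j}+\tfrac\om2\pm\xi]\,\Phi_p.
\end{align*}
\end{Theorem}

\begin{proof}
From \eqref{gamma} we obtain
\begin{align*}
U(z,y;x_0)&=\ga(Q+x_0\pm z\pm y)\,U(z,y;-x_0),\\
U(z+\tfrac\si2,y;x_0+\hf)&=q^{y/2+\om/4}\,[Q+y+x_0+\si z]\,U(z,y;x_0).
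\end{align*}
Consider
$$\varphi_k=K_k(x_k,x_{k+1};y_k,y_{k-1};x_0)\,
\frac{U(x_{k+1},y_k;x_0)}{U(x_k,y_{k-1};x_0)}.$$
It is even in $x_k$ and $x_{k+1}$. By \eqref{Kb} and the first identity it is
also even in $x_0$. By \eqref{Kc} and the second identity it is a $k$-th link
of type $(y_{k-1}+\frac\om2,y_k+\frac\om2;q^{(y_k-y_{k-1})/2})$. The factors
$U$ telescope in $\varphi_1\cdots\varphi_p$, and \eqref{gamma} gives
$$\Phi_p=\frac{q^{x_0^2+(x_{p+1}^2+y_p^2)/2}}{\ga(Q+x_{p+1}+y_p\pm x_0)}\,
\varphi_1\cdots\varphi_p.$$
The first equation now follows from Proposition~\ref{pr2.3}. The last formula
also shows that $\Phi_p$ is even in $x_0$. By \eqref{Ka}, the right-hand side
of \eqref{Phi} is invariant under \eqref{dual} combined with
$x_0\mapsto-x_0$. Hence it is invariant under \eqref{dual}, and the second
equation follows from the first.
\end{proof}

\appendix
\section{Formulas in dimension two}\label{A}

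For $p=2$ we have $\al_2=\ep_0+\ep_1$, and \eqref{R} reads
\begin{align*}
R_2(n;x;t)&=\frac{[\al_2+t_2-\ep_2\pm x_3]_{n_1}}{[\al_2+t_2\pm x_2]_{n_1}}\;
W_{n_1}(x_1;\ep_0\pm x_0,\ep_1\pm x_2;\ep_0+t_1)\\
&\quad\times W_{n_2}(x_2;\al_2+n_1\pm x_0,\ep_2\pm x_3;\al_2+n_1+t_2).
\end{align*}
If $\nu$ has no zero entry, the sum \eqref{C} has two terms, and \eqref{W1}
turns it into a product. For example,
\begin{align*}
C^{(1)}_1&=\frac{[\ep_0+x_1\pm x_0]\,[\ep_1+x_1\pm x_2]\,
[x_1+t_1-\ep_1-\hf\pm\xi]}{[2x_1]_2\,[1-t_1\pm x_0]},\\
C^{(2)}_{(1,1)}&=\frac{[\ep_0+x_1\pm x_0]\,[\ep_1+x_1+x_2]_2\,
[1-t_1+\ep_1+x_2-x_1\pm x_0]}{[2x_1]_2\,[1-t_1\pm x_0]}\\
&\quad\times\frac{[\ep_2+x_2\pm x_3]\,[x_2+t_2-\ep_2-\hf\pm\xi]}
{[2x_2]_2\,[1-t_2\pm x_0]}.
\end{align*}
Changing the sign of $\nu_k$ amounts to changing the sign of $x_k$.

On the dual side, $y_1=\al_2+n_1-\hf$ and $y_2=y_1+\ep_2+n_2$. The coefficient
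of $E_{n_2}E_{t_2}^{-1}$ in $\fLn_1(\xi)$ is
$$\frac{[x_3+y_2+\hf\pm x_0]\,[\ep_2+y_2\pm y_1]\,[y_2+t_2-\ep_2-\hf\pm\xi]}
{[2y_2]_2\,[1-t_2\pm x_0]}.$$
Replacing $y_2$ by $-y_2$ gives the coefficient of $E_{n_2}^{-1}E_{t_2}^{-1}$,
which contains the factor $[-n_2]$, in agreement with Lemma~\ref{le2.1}. The
operator $\fLn_2(\xi)$ lowers $t_1$ and $t_2$ by $1$ and shifts $(n_1,n_2)$ by
the nine vectors $(\nu_2,\nu_1-\nu_2)$ with $\nu\in\{-1,0,1\}^2$.

\end{document}
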